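\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}

\begin{document}

\title{Counting billiard trajectories without cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Farber's lower bounds for the numbers of closed and of periodic trajectories in a smooth strictly convex billiard in $\R^{m+1}$. For closed trajectories we need only the Betti numbers of the configuration space and a bound on the nullity of a trajectory. The argument shows that the estimate $mn/2$ for an even number $n$ of reflections, known for generic billiards, holds for all of them. The periodic case is reduced directly to the Borsuk--Ulam theorem.
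\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X\subset\R^{m+1}$ be a smooth closed hypersurface bounding a convex body. We assume that $X$ is strictly convex, in the sense that every chord is transversal to $X$ at both ends. A billiard trajectory is a polygonal line with vertices on $X$, consecutive vertices being distinct, which obeys the law of reflection.

The variational study of such trajectories goes back to Birkhoff \cite{Bi}. Its extension to $m>1$ was begun by Babenko \cite{Ba} and carried out by Farber and Tabachnikov \cite{FT} and by Farber \cite{F1}, \cite{F2}. The estimates of \cite{FT}, \cite{F1}, \cite{F2} rest on computations of cohomology rings of configuration spaces. Here we prove both main theorems of \cite{F2}, in a stronger form, without computing any such ring.

The first theorem concerns trajectories $A,x_1,\dots,x_n,A$ which leave a given point $A\in X$ and return to it after $n$ reflections. A trajectory and its reverse form one $\Z_2$-orbit.

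\begin{theorem}\label{closed}
Let $X\subset\R^{m+1}$ be a smooth closed strictly convex hypersurface, $A\in X$ and $n\ge1$. Denote by $N$ the number of $\Z_2$-orbits of billiard trajectories from $A$ to $A$ with $n$ reflections.

(I) If $m\ge2$, then $N\ge n$.

(II) If $n$ is even and $m\ge 1$, then $N\ge mn/2$.
\end{theorem}

Theorem 1 of \cite{F2} consists of the following lower bounds for $N$:
\begin{itemize}
\item[(a)] $n$ for odd $m\ge3$, and $[n/2]+1$ for even $m\ge2$;
\item[(b)] when $n$ is even, $[\log_2n]+m-1$ for odd $m\ge3$, and for even $m\ge 2$ the bound $[\log_2n]+m-2$ if $n\ge4$ and $m$ if $n=2$;
\item[(c)] $mn/2$, when $n$ is even and all the trajectories are nondegenerate critical points of the length.
\end{itemize}
Statement (I) contains (a). Statement (II) is (c) with the nondegeneracy hypothesis removed. It also contains (b), because
\[mn/2\ \ge\ n/2+m-1\ \ge\ [\log_2n]+m-1\qquad\mbox{for even } n\ge2.\]
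For even $n$, Farber suggested the bounds $n/2+m-1$ for even $m$ and $n+m-1$ for odd $m\ge3$. The first follows from (II) for all even $n$, and the second for even $n\ge4$. To our knowledge, (II) for $m\ge2$ without genericity and (I) for even $m$ are new.

The proof of (a)--(c) in \cite{F2} determines the integral cohomology rings of the configuration space and of its quotient by $\Z_2$. It uses several spectral sequences, the Morse--Bott theory of the round billiard, Stiefel--Whitney classes, category weight and nonsmooth critical point theory. We replace these by one observation. A trajectory has nullity at most $m$, and therefore its local homology cannot be nonzero in two degrees differing by $m-1$ or more. The homology of the configuration space lies in degrees exactly $m-1$ apart, so its different classes are carried by different trajectories.

Combining a nullity bound with local homology and Lusternik--Schni\-rel\-mann theory is a familiar method for closed geodesics and Reeb orbits; see \cite{BTZ}, \cite{GG}. Local homology of billiard trajectories was used by Mazzucchelli \cite{Ma}, whose bound $2m$ for the nullity of a periodic trajectory comes from the same recurrence as ours. Our treatment of noncompactness is a variant of Proposition 4.1 of \cite{FT}.

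The second theorem concerns $n$-periodic trajectories, counted up to the action of the dihedral group $D_n$.

\begin{theorem}\label{periodic}
Let $X\subset\R^{m+1}$ be a smooth closed strictly convex hypersurface, $m\ge2$, and let $n$ be an odd prime. Then the $n$-periodic billiard trajectories in $X$ form at least
\[(m-1)(n-1)+2\]
distinct $D_n$-orbits.
\end{theorem}

This number exceeds $n$, so we recover Theorem 2 of \cite{F2}, which gives $n$ for odd $m$ and $(n+1)/2$ for even $m$. (That theorem is proved in \cite{F2} for $m\ge2$, and is quoted in this range in \cite{BHTZ}.) The bound in Theorem \ref{periodic} is due to Karasev \cite{K}. He derived it by a spectral sequence argument from the rings computed in \cite{FT} and \cite{F2}. We obtain it by covering a sphere with explicit invariant open sets, in the spirit of the coincidence theorems of Borsuk--Ulam type, such as \cite{CL}.

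No result about billiards or configuration spaces is quoted in the proofs. Besides the Thom isomorphism and the Gysin sequence, we use two textbook facts on isolated critical points, stated in \S\ref{critical}, and the Borsuk--Ulam theorem for cyclic groups, stated in \S\ref{genus}. All homology and cohomology groups have coefficients in $\Z_2$.

\section{\bf Betti numbers of the closed string configuration space}

Put $x_0=x_{n+1}=A$ and
\[G_n=\{(x_1,\dots,x_n)\in X^n:\ x_i\ne x_{i+1}\ \mbox{ for }\ i=0,\dots,n\}.\]
The following is the additive part, modulo 2, of Theorem 3 of \cite{F2}.

\begin{proposition}\label{betti}
For $m\ge1$ the Poincar\'e polynomial of $G_n$ is
\[P_n(t)=1+t^{m-1}+t^{2(m-1)}+\dots+t^{(n-1)(m-1)}.\]
\end{proposition}

\begin{proof}
Identify $X$ with the unit sphere $S^m$. Let $E_n\supset G_n$ be the open subset of $X^n$ obtained by dropping the condition $x_n\ne A$, and let $E_0$ be a point. The fiber of the map $E_n\to E_{n-1}$ forgetting $x_n$ is $S^m-\{x_{n-1}\}$, which stereographic projection identifies with the hyperplane $x_{n-1}^\perp$. Thus $E_n$ is a vector bundle over $E_{n-1}$, and all the $E_n$ are contractible. Since $G_1=E_1$, we have $P_1=1$.

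For $n\ge2$ the complement $E_n-G_n=\{x_n=A\}$ is a closed submanifold of $E_n$ of codimension $m$, and it is a copy of $G_{n-1}$. The exact sequence of the pair and the Thom isomorphism give
\[\tilde H_k(G_n)\simeq H_{k+1}(E_n,G_n)\simeq H_{k+1-m}(G_{n-1}).\]
Hence $P_n=1+t^{m-1}P_{n-1}$.
\end{proof}

\section{\bf Homology of the quotient by the reversal}

In this section $n$ is even and $m\ge2$. The reversal $(x_1,\dots,x_n)\mapsto(x_n,\dots,x_1)$ has no fixed points in $G_n$, since $x_{n/2}\ne x_{n/2+1}$. Let $G_n'$ be the quotient manifold, and let $w\in H^1(G_n')$ be the class of the double covering $G_n\to G_n'$.

\begin{proposition}\label{chains}
For each $p=0,1,\dots,n/2-1$ there is a class $z_p\in H_{(2p+1)(m-1)}(G_n')$ with $z_p\cap w^{m-1}\ne0$.
\end{proposition}

\begin{proof}
Consider the Gysin sequence
\[H_{k+1}(G_n')\xrightarrow{\cap w}H_k(G_n')\to H_k(G_n)\to H_k(G_n')\xrightarrow{\cap w}H_{k-1}(G_n').\]
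By induction on $k$ it shows that $b_k=\dim H_k(G_n')$ is finite. Let $r_k$ be the rank of its first arrow, so that $r_{-1}=0$. By exactness,
\[\dim H_k(G_n)=(b_k-r_k)+(b_k-r_{k-1}),\]
and summing gives
\[r_k\equiv\sum_{j\le k}\dim H_j(G_n)\pmod 2.\]
For $k=2p(m-1)$ this sum equals $2p+1$ by Proposition \ref{betti}, so the first arrow is nonzero. For $2p(m-1)<k<(2p+1)(m-1)$ we have $H_k(G_n)=0$, so the first arrow is onto. Hence the composite
\[\cap\, w^{m-1}:\ H_{(2p+1)(m-1)}(G_n')\to H_{2p(m-1)}(G_n')\]
is nonzero.
\end{proof}

\section{\bf Critical point theory of the length function}\label{critical}

\subsection{Compactness}
Let $G$ be either $G_n$ or the cyclic configuration space
\[G(X,n)=\{(x_i)_{i\in\Z_n}\in X^n:\ x_i\ne x_{i+1}\ \mbox{ for all }\ i\}.\]
In both cases a point of $G$ is a closed polygon with movable vertices $x_1,\dots,x_n$. Its edges have lengths $\ell_j=|x_{j+1}-x_j|$ and directions $u_j=(x_{j+1}-x_j)/\ell_j$. Summing over all edges, put
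\[L=\sum\ell_j,\qquad \Phi=\sum\log\ell_j.\]
Let $\pi_i$ be the orthogonal projection onto $T_{x_i}X$. For $\lambda\ge0$, the equation $dL+\lambda\,d\Phi=0$ reads
\begin{equation}\label{weighted}
t_{i-1}\,\pi_iu_{i-1}=t_i\,\pi_iu_i\quad(i=1,\dots,n),\qquad\mbox{where } t_j=1+\lambda/\ell_j.
\end{equation}
For $\lambda=0$ this is the law of reflection, so the critical points of $L$ are the billiard trajectories.

\begin{lemma}\label{short}
There is $R$ such that $\Phi>-R$ at every polygon which satisfies (\ref{weighted}) for some $\lambda\ge0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such polygons, with varying $\lambda$, in which the length of some edge tends to zero. Passing to a subsequence, we may assume that all $x_i$ and $u_j$ converge. Call an edge {\it short} if its length tends to zero. The limit direction of a short edge is tangent to $X$. By strict convexity, the limit direction of any other edge is transversal to $X$ at both ends.

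Suppose that a short edge $j$ and a non-short edge $k$ meet at a movable vertex $x_i$. Eventually $\ell_k>\ell_j$, hence $t_k\le t_j$, and (\ref{weighted}) gives $|\pi_iu_k|\ge|\pi_iu_j|\to1$. This contradicts transversality. Therefore all edges are short.

Now all the limit directions are tangent to $X$. By (\ref{weighted}), $\pi_iu_{i-1}$ is a positive multiple of $\pi_iu_i$, so all the $u_j$ tend to the same unit vector $u$. Then eventually $\langle u,\sum\ell_ju_j\rangle>0$. But $\sum\ell_ju_j=0$, since the polygon is closed.
\end{proof}

Choose a smooth nondecreasing function $\chi:\R\to\R$ which vanishes on $[-R,\infty)$ and tends to $-\infty$ at $-\infty$, and set
\[f=-L-\chi(\Phi):\ G\to\R.\]
This function is invariant under the reversal, and in the cyclic case under $D_n$.

\begin{corollary}\label{proper}
The function $f$ is proper and bounded below. Its critical points are exactly the billiard trajectories, and $f=-L$ near each of them.
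\end{corollary}

\begin{proof}
The lengths $\ell_j$ are bounded above and $\chi\le0$, so $f$ is bounded below. On a set $\{f\le a\}$ the function $\Phi$ is bounded below, hence the $\ell_j$ are bounded away from zero and the set is compact. A critical point of $f$ satisfies (\ref{weighted}) with $\lambda=\chi'(\Phi)\ge0$, and a critical point of $L$ satisfies it with $\lambda=0$. By Lemma \ref{short} both lie in the open set $\{\Phi>-R\}$, where $f=-L$.
\end{proof}

\subsection{Local homology}
Let $h$ be a smooth function on a manifold $M$ without boundary. Assume that $h$ is proper, bounded below, and has finitely many critical points. Write $M^a=\{h\le a\}$. The {\it local homology} of a critical point $x$ with $h(x)=c$ is
\[C_*(x)=H_*(M^c\cap U,\ M^c\cap U-\{x\}),\]
where $U$ is a small ball around $x$. We use two standard facts; see \cite[Chapter I]{Ch} or \cite[Chapter 8]{MW}.

\begin{itemize}
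\item[(M1)] If $a<c<b$ and $[a,b]$ contains no critical value other than possibly $c$, then inclusions induce an isomorphism $\bigoplus_x C_*(x)\simeq H_*(M^b,M^a)$. The sum is over the critical points on the level $c$.

\item[(M2)] If $x$ has Morse index $\mu$ and nullity $\nu$, then the degrees $k$ with $C_k(x)\ne0$ all lie in one of the three sets
\[\{\mu\},\qquad\{\mu+\nu\},\qquad\{k:\ \mu<k<\mu+\nu\}.\]
\end{itemize}

Fact (M2) is the usual corollary of the Gromoll--Meyer shifting theorem \cite{GM}; see \cite[Corollary 8.4]{MW}. Near $x$ the function $h$ splits as the sum of a nondegenerate quadratic form and a function of $\nu$ variables. The three cases occur when the latter has a local minimum, a local maximum, or neither.

For a nonzero class $z\in H_k(M)$, let $c(z)\in\R$ be the infimum of those $a$ for which $z$ comes from $H_k(M^a)$. We include the proof of the classical minimax principle.

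\begin{lemma}\label{minimax}
There is a critical point $x$ with $h(x)=c(z)$ and $C_k(x)\ne0$. If $w\in H^1(M)$ and $z\cap w\ne0$, then $c(z\cap w)<c(z)$.
\end{lemma}

\begin{proof}
Take $a<c(z)<b$ as in (M1), and a class $z'\in H_k(M^b)$ mapping to $z$. The image of $z'$ in $H_k(M^b,M^a)$ is nonzero, since $z$ does not come from $M^a$. By (M1) this proves the first claim.

The class $w$ vanishes on every ball, so the cap product with $w$ is zero on each $C_*(x)$. By (M1) it is zero on $H_*(M^b,M^a)$. Hence $z'\cap w$ comes from $M^a$, and $c(z\cap w)\le a$.
\end{proof}

The next lemma is the key to Theorem \ref{closed}.

\begin{lemma}\label{width}
Let $m\ge2$, and let $x$ be an isolated critical point of $f$ on $G_n$. If $C_k(x)\ne0$ and $C_l(x)\ne0$, then $|k-l|\le m-2$.
\end{lemma}

\begin{proof}
By (M2) it suffices to show that the Hessian of $L$ at $x$ has nullity $\nu\le m$. Each $\ell_j$ depends only on $x_j$ and $x_{j+1}$, so the Hessian is block tridiagonal with respect to $\bigoplus_i T_{x_i}X$. The block pairing $v\in T_{x_i}X$ with $v'\in T_{x_{i+1}}X$ is the mixed derivative of $\ell_i$, namely
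\[B_i(v,v')=-\frac{\langle v,v'\rangle-\langle v,u_i\rangle\langle v',u_i\rangle}{\ell_i}=-\frac{\langle Q_iv,Q_iv'\rangle}{\ell_i},\]
where $Q_i$ is the orthogonal projection onto $u_i^\perp$. The chord is transversal to $X$ at both ends, so $Q_i$ maps each of the two tangent spaces isomorphically onto $u_i^\perp$. Thus $B_i$ is nondegenerate.

Let $(v_1,\dots,v_n)$ lie in the kernel of the Hessian, and put $v_0=0$. For $i=1,\dots,n-1$, the $i$-th block row expresses $B_i(\,\cdot\,,v_{i+1})$, and hence $v_{i+1}$, linearly through $v_{i-1}$ and $v_i$. The whole vector is therefore determined by $v_1\in T_{x_1}X$, and $\nu\le m$.
\end{proof}

\section{\bf Proof of Theorem \ref{closed}}

We may assume that there are finitely many trajectories. By Corollary \ref{proper}, the results of \S\ref{critical} then apply to $f:G_n\to\R$.

To prove (I), apply Lemma \ref{minimax} to the homology classes given by Proposition \ref{betti}. For each $i=0,\dots,n-1$ we obtain a trajectory with nonzero local homology in degree $i(m-1)$. A trajectory and its reverse have isomorphic local homology. Hence, by Lemma \ref{width}, these $n$ trajectories lie in $n$ different $\Z_2$-orbits.

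To prove (II), suppose first that $m\ge2$. The function $f$ descends to a proper function on $G_n'$ whose critical points are the $N$ orbits. The covering is a local diffeomorphism, so Lemma \ref{width} holds for these critical points as well. Fix $p\in\{0,\dots,n/2-1\}$. By Proposition \ref{chains}, the classes
\[z_p,\quad z_p\cap w,\quad\dots,\quad z_p\cap w^{m-1}\]
are nonzero. By Lemma \ref{minimax} they yield $m$ critical points on $m$ different levels, each with nonzero local homology in some degree from the interval
\[J_p=[\,2p(m-1),\ (2p+1)(m-1)\,].\]
Two different intervals $J_p$ are at distance at least $m-1$. By Lemma \ref{width}, no critical point arises from two values of $p$. Therefore $N\ge m\cdot n/2$.

If $m=1$, then $G_n$ has $n$ components by Proposition \ref{betti}, and $f$ attains a minimum on each. This gives $n$ trajectories, hence at least $n/2$ orbits. \qed

\begin{remark}
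The proof of (I) also applies to trajectories from $A$ to a point $B\ne A$. In Proposition \ref{betti} the recursion then starts with $P_0=1$, so that $P_n=1+t^{m-1}+\dots+t^{n(m-1)}$. In Lemma \ref{short} the edges cannot all be short, because $A\ne B$. Lemma \ref{width} is unchanged. Hence for every $m\ge2$ there are at least $n+1$ trajectories from $A$ to $B$ with $n$ reflections. This is proved in \cite{F1} for odd $m$, and conjectured there for even $m$.
\end{remark}

\section{\bf Genus of cyclic configuration spaces of spheres}\label{genus}

From now on $n$ is an odd prime. An invariant open subset of a $\Z_n$-space $Y$ is called {\it elementary} if it admits a continuous equivariant map to the discrete space $\Z_n$. The Krasnosel'skii--Schwarz {\it genus} $g(Y)$ is the least number of elementary sets covering $Y$. If there is an equivariant map $Y\to Y'$, then $g(Y)\le g(Y')$.

The Borsuk--Ulam theorem for $\Z_n$ (see \cite{D}) says that a sphere $S^{d-1}$ with a free orthogonal action has no equivariant map to a free simplicial $\Z_n$-complex of dimension less than $d-1$. A covering by $k$ elementary sets gives, through an invariant partition of unity, an equivariant map to the join of $k$ copies of $\Z_n$. This join has dimension $k-1$, so
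\begin{equation}\label{BU}
g(S^{d-1})\ge d.
\end{equation}

Elementary sets can be produced as follows. Let $\varphi=(\varphi_i)_{i\in\Z_n}$ be continuous real functions on $Y$ which are cyclically permuted by the action. For $1\le k\le n-1$, let $V_k(\varphi)$ be the set of $y\in Y$ for which there is a $k$-element subset $I\subset\Z_n$ with
\[\varphi_i(y)>\varphi_j(y)\quad\mbox{for all } i\in I,\ j\notin I.\]
This set is open and invariant. The subset $I$ is unique, and it depends on $y$ in a locally constant and equivariant way. Since $n$ is prime, $\Z_n$ acts freely on the $k$-element subsets. Hence $V_k(\varphi)$ is elementary. It contains every $y$ at which $\max_i\varphi_i(y)$ is attained by exactly $k$ indices.

\begin{proposition}\label{bound}
$g(G(S^m,n))\ge(m-1)(n-1)+2$.
\end{proposition}

\begin{proof}
Let $S$ be the unit sphere of the vector space
\[\{(y_i)_{i\in\Z_n}:\ y_i\in\R^{m+1},\ \textstyle\sum y_i=0\},\]
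which has dimension $(m+1)(n-1)$. Cyclic shifts act freely on $S$. Let $O\subset S$ be the invariant open set where all $y_i$ are nonzero and $(y_i/|y_i|)_i\in G(S^m,n)$. It maps equivariantly to $G(S^m,n)$. Put
\[\varphi_i=|y_i|,\qquad\psi_i=-|y_{i+1}-y_i|.\]
We claim that $S$ is covered by the sets
\[V_1(\varphi),\dots,V_{n-1}(\varphi),\qquad V_1(\psi),\dots,V_{n-3}(\psi),\qquad O,\]
the middle list being empty for $n=3$.

If $y\in S$ lies in no $V_k(\varphi)$, then all the $y_i$ have the same positive length. Let $k$ be the number of indices with $y_i=y_{i+1}$. If $k=0$, then $y\in O$. If $1\le k\le n-3$, then $y\in V_k(\psi)$. If $k\ge n-2$, then the cyclic sequence $(y_i)$ takes at most two values $a$ and $b$, say $s$ and $n-s$ times. From $sa+(n-s)b=0$ and $|a|=|b|>0$ we get $s=n-s$, which is impossible as $n$ is odd. The claim follows.

Now (\ref{BU}) gives
\[(m+1)(n-1)\le(n-1)+(n-3)+g(G(S^m,n)),\]
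which is the required inequality.
\end{proof}

\section{\bf Proof of Theorem \ref{periodic}}

Let $M=G(X,n)$. This is a free $\Z_n$-manifold, equivariantly diffeomorphic to $G(S^m,n)$. Let $f:M\to\R$ be the function of Corollary \ref{proper}. We may assume that it has finitely many critical points. Since $f$ is constant on $D_n$-orbits, by Proposition \ref{bound} it suffices to show that $f$ has at least $g(M)$ critical values. This is the standard Lusternik--Schnirelmann argument, which we recall.

The negative gradient flow of $f$ for an invariant metric is equivariant, and it is defined for all positive times because the sets $M^a$ are compact. Let $\eta$ be its time-one map, and let $c$ be a critical value. The critical points on the level $c$ form finitely many free $\Z_n$-orbits. They therefore have an elementary neighborhood $U$, and an invariant open neighborhood $U'$ with $\overline{U'}\subset U$.

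We have $f\circ\eta<c$ on the compact set $M^c-U'$. By compactness, $\eta(M^{c+\varepsilon}-U')\subset M^{c-\varepsilon}$ for small $\varepsilon>0$. Thus $M^{c+\varepsilon}$ is covered by $U$ and by the relatively open set $M^{c+\varepsilon}-\overline{U'}$, which maps equivariantly to $M^{c-\varepsilon}$. Hence
\[g(M^{c+\varepsilon})\le g(M^{c-\varepsilon})+1.\]

If $[a,b]$ contains no critical value, the flow retracts $M^b$ equivariantly onto $M^a$. In the same way it retracts $M$ onto $M^a$ for large $a$. Finally, $M^a$ is empty for very negative $a$. So $g(M)$ is at most the number of critical values of $f$. \qed

\end{document}
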